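\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{\textbf{The $\alpha$--$z$ R\'enyi Null Energy Condition\\ via Operator Interpolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $\alpha$--$z$ R\'enyi divergences satisfy the quantum null energy condition. In the range of data processing, and for $\alpha\neq1$, the divergence from the vacuum is convex along all half-sided modular inclusions if and only if $z=\alpha>1$ or $(\alpha,z)=(2,1)$. In particular, the condition fails for the Petz divergence of every order in $(0,1)\cup(1,2)$. By interpolation of operators we show that the surviving divergences, and the relative entropy itself, obey a stronger inequality. They are jointly convex under any commuting family of null translations, so that convexity also holds between cuts that cross.
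\end{abstract}

\end{frontmatter}

\section{Introduction}

A central result on entropy in quantum field theory is the convexity of the function
\begin{equation}\label{eqt:QNEC}
a\ \longmapsto\ D\big(\psi|_{M_a}\,\big\|\,\omega|_{M_a}\big),
\end{equation}
known as the quantum null energy condition (QNEC). Here $\omega$ is the vacuum, $\psi$ is another state, $D$ is the relative entropy, and $M_a$ is the algebra of observables beyond a cut that has moved a distance $a$ along a null plane. The condition arose from the quantum focusing conjecture \cite{BFLW}. Ceyhan and Faulkner \cite{CF} proved it for half-sided modular inclusions, Hollands and Longo \cite{HL} simplified the proof, and Faulkner \cite{FaulknerWeight} removed the assumptions on the state.

In this paper, we settle the corresponding question for the function
\begin{equation}\label{eqt:azQNEC}
a\ \longmapsto\ D_{\alpha,z}\big(\psi|_{M_a}\,\big\|\,\omega|_{M_a}\big),
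\end{equation}
where $D_{\alpha,z}$ is the $\alpha$--$z$ R\'enyi divergence \cite{AD,Kato,HJ}. This family contains the sandwiched divergences ($z=\alpha$) and the Petz divergences ($z=1$). We prove that, among its members that satisfy data processing, \eqref{eqt:azQNEC} is always convex exactly when $z=\alpha>1$ or $(\alpha,z)=(2,1)$.

The sandwiched line has been studied in stages. Lashkari \cite{Lashkari} conjectured convexity. Moosa, Rath and Su \cite{MRS} established it for free fields when $\alpha>1$, found counterexamples when $\alpha<1$, and raised the question of other measures of distinguishability. Kibe and Roy \cite{KRinteger} proved it for all half-sided modular inclusions at integer orders, and Faulkner \cite{FaulknerRenyi} recently gave a proof of the conjecture. Kibe and Roy \cite{KRaz} also put the $\alpha$--$z$ condition in quasi-local form. To our knowledge, the range in which that condition holds has not been determined.

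The general theorems just quoted concern, as far as we know, a single nested family of cuts. A cut is a function of the transverse coordinates, however, and two cuts may cross. For the relative entropy, strong subadditivity gives a sign to the mixed second derivatives in two independent deformations. For R\'enyi divergences there is no such sign \cite{KRoff}. We show that a different property holds at every order $\alpha\geq1$: the sandwiched divergence is \emph{jointly} convex in the deformations. Even for $\alpha=1$ this is not a formal consequence of the QNEC and strong subadditivity.

Our method for the positive results borrows one device from Huang's proof of a generalized Lieb concavity theorem \cite{Huang}, which builds on Stein--Hirschman interpolation \cite{Stein,Hirschman,SBT}: one forms a holomorphic family from complex powers of the point under study. In our argument, imaginary powers are unitary and cost nothing, and on the boundary of the strip only a first power survives, where the hypothesis is available. Averaging the boundary values brings this information to the interior, and a variational use of H\"older's inequality finishes the proof. We apply this scheme to the resolvent of the null momentum. For the negative results with $\alpha>1$, we show that convexity restricts the singularities of a certain kernel in a strip, and then locate a forbidden pole.

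\subsection*{Outline}
Section \ref{sec:Notations} introduces null translations and the divergences. Section \ref{sec:Main} states and proves the main theorems and compares them with earlier work. Section \ref{sec:Other} treats the relative entropy. A second-order expansion is computed in the appendix.

\section{Notations and null translations}\label{sec:Notations}

\subsection{General conventions}
Let $M$ be a von Neumann algebra with a faithful normal state $\omega$. We use the Haagerup spaces $L^s(M)$ and their functional $\tr$, which is cyclic and satisfies H\"older's inequality \cite{HiaiLectures}. A normal functional $\psi$ has a density $h_\psi\in L^1(M)$, and we write $h=h_\omega$. The algebra acts by left multiplication on $\HH=L^2(M)$, with $\langle\xi,\eta\rangle=\tr\xi^*\eta$, vacuum vector $\Omega=h^{1/2}$ and modular conjugation $J\xi=\xi^*$. For faithful $\rho\in L^1(M)_+$, the relative modular operator $\Delta_\rho$ satisfies
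\begin{equation}\label{eqt:modular}
\Delta_\rho^\lambda\,y\Omega=\rho^\lambda y\,h^{\frac12-\lambda},\qquad y\in M,\quad 0\leq\lambda\leq\tfrac12 .
\end{equation}
The space $M\Omega$ is a core for these powers, and $\Delta_\rho^{it}M\Delta_\rho^{-it}=M$. We put $\Delta=\Delta_h$.

\subsection{Null translations}
A \emph{null translation} of $(M,\omega)$ is a self-adjoint operator $P\geq0$ on $\HH$ such that $P\Omega=0$ and $e^{iaP}Me^{-iaP}\subset M$ for $a\geq0$. These are the generators attached to half-sided modular inclusions \cite{Borchers,Wiesbrock,AZ}. For strongly commuting null translations $P_1,\dots,P_n$, we set
\[U(a)=e^{i\sum_j a_jP_j},\qquad \gamma_a(y)=U(a)yU(a)^*,\qquad M_a=\gamma_a(M),\qquad a\in\RR^n.\]
Thus $M_a\subset M$ for $a\in\RR^n_+=[0,\infty)^n$.

We call $y\in M$ \emph{smooth} if $a\mapsto\gamma_a(y)$ is infinitely differentiable in norm. Its derivatives $\partial_jy=i[P_j,y]$ are then smooth elements of $M$, and $y$ preserves the domain of $P_j$. Averaging $\gamma_a(y)$ against test functions supported in $(0,\infty)^n$ shows that smooth elements are $\sigma$-weakly dense in $M$, and that smooth positive invertible elements are $\sigma$-weakly dense in $M_+$.

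\begin{proposition}\label{prop:null}
A null translation $P$ has the following properties.
\begin{itemize}
\item[(i)] Covariance: $\Delta^{it}P\Delta^{-it}=e^{-2\pi t}P$ and $JPJ=P$.
\item[(ii)] Continuation: for $a\geq0$ and $\xi\in\mathrm{dom}\,\Delta^{1/2}$, the vector $U(a)\xi$ lies in $\mathrm{dom}\,\Delta^{1/2}$, and
\[\Delta^{1/4}U(a)\xi=e^{-aP}\Delta^{1/4}\xi,\qquad \Delta^{1/2}U(a)\xi=U(-a)\Delta^{1/2}\xi.\]
\item[(iii)] Symmetry: $\tr\big(h^{1/2}xh^{1/2}\gamma_a(y)\big)=\tr\big(h^{1/2}\gamma_a(x)h^{1/2}y\big)$ for $x,y\in M$ and $a\geq0$.
\item[(iv)] Moving part: let $\HH^\circ=(\ker P)^\perp$ and $M^\circ=\{y\in M:y\Omega\in\HH^\circ\}$. Then $M^\circ$ is closed under adjoints, and $M^\circ\Omega$ is a core for $\Delta^{1/2}$ on $\HH^\circ$. The space $\HH^\circ$ is a direct sum of copies of $L^2(\RR,d\nu)$, on which $\log\Delta$ is multiplication by $\nu$ and $(P^{is}\phi)(\nu)=\phi(\nu+2\pi s)$.
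\end{itemize}
\end{proposition}

\begin{proof}
(i) is Borchers' theorem \cite{Borchers}. It gives $\Delta^\lambda U(a)\xi=\exp(iae^{2\pi i\lambda}P)\Delta^\lambda\xi$ for imaginary $\lambda$. The right side extends boundedly and holomorphically to $0\leq\re\lambda\leq\frac12$, which proves (ii). For (iii), the left side equals $\langle Jx\Omega,U(a)y\Omega\rangle=\langle JU(a)x\Omega,y\Omega\rangle$.

For (iv), the projection $E$ onto $\ker P$ commutes with $\Delta$ and $J$. A $\sigma$-weak cluster point $\bar y\in M$ of $T^{-1}\int_0^T\gamma_a(y)\,da$, $T\to\infty$, satisfies $\bar y\Omega=Ey\Omega$. Hence $M^\circ\Omega=(1-E)M\Omega$, and the first two claims follow. The last is the Stone--von Neumann theorem applied to (i).
\end{proof}

\subsection{The $\alpha$--$z$ divergences}
For $\alpha,z>0$ with $\alpha\neq1$, we always write
\[p=\frac\alpha z,\qquad q=\frac{1-\alpha}z,\qquad r=p+q=\frac1z.\]
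Let $\psi,\varphi$ be nonzero positive normal functionals. If $\alpha<1$, put $Q_{\alpha,z}(\psi\|\varphi)=\tr\big(h_\varphi^{q/2}h_\psi^ph_\varphi^{q/2}\big)^z$. If $\alpha>1$ and $\varphi$ is faithful, put $Q_{\alpha,z}(\psi\|\varphi)=\tr X^z$ when $h_\psi^p=h_\varphi^{-q/2}Xh_\varphi^{-q/2}$ for some (unique) $X\in L^z(M)_+$, and $Q_{\alpha,z}=\infty$ otherwise. The divergence is
\[D_{\alpha,z}(\psi\|\varphi)=\frac1{\alpha-1}\log\frac{Q_{\alpha,z}(\psi\|\varphi)}{\psi(1)}.\]
On abelian algebras it is the classical R\'enyi divergence. The range of data processing \cite{Zhang,HJ} is
\[\mathcal R=\big\{\alpha<1,\ z\geq\max(\alpha,1-\alpha)\big\}\cup\big\{\alpha>1,\ \max(\tfrac\alpha2,\alpha-1)\leq z\leq\alpha\big\}.\]

\begin{proposition}\label{prop:az}
Let $(\alpha,z)\in\mathcal R$.
\begin{itemize}
\item[(i)] Data processing: $D_{\alpha,z}$ does not increase when both functionals are composed with a normal unital completely positive map.
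\item[(ii)] Regularity: $Q_{\alpha,z}(\psi\|\varphi)$ is convex in $\psi$ if $\alpha>1$, and norm continuous in $\psi$ if $\alpha<1$.
\item[(iii)] Classical bounds: if $\varphi$ is faithful and $h_\psi=h_\varphi^{1/2}xh_\varphi^{1/2}$ with $x\in M_+$, then $Q_{\alpha,z}(\psi\|\varphi)$ lies between $\psi(1)^\alpha\varphi(1)^{1-\alpha}$ and $\varphi(x^\alpha)$. The latter is the upper bound when $\alpha>1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) and (ii) are proved in \cite{Kato,HJ}. The first bound in (iii) comes from restricting to the scalars. The second is the reverse test of Matsumoto \cite{Matsumoto}. Let $\mathcal A$ be the abelian von Neumann algebra generated by $x$, and define $\Phi:M\to\mathcal A$ by $\varphi(f\Phi(y))=\tr(h_\varphi^{1/2}fh_\varphi^{1/2}y)$ for $f\in\mathcal A$. This map is normal, unital and completely positive. It carries the pair $(\varphi(x\,\cdot),\varphi)$ on $\mathcal A$ to $(\psi,\varphi)$, so (i) applies.
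\end{proof}

\section{The $\alpha$--$z$ Null Energy Condition}\label{sec:Main}

\subsection{Main Theorems}
Since $\gamma_a$ is an isomorphism of $M$ onto $M_a$ that preserves $\omega$, the function \eqref{eqt:azQNEC} equals
\[S_{\alpha,z}(a)=D_{\alpha,z}(\psi\circ\gamma_a\|\omega),\qquad a\in\RR^n_+.\]
For $\alpha>1$ we put
\[\theta=\frac1\alpha,\qquad \zeta=-ie^{i\pi\theta},\qquad \iota(y)=h^{\theta/2}yh^{\theta/2}\in L^\alpha(M).\]

\begin{lemma}\label{lem:Key}
Let $\alpha>1$, let $P$ be a null translation, and write $\dot y=i[P,y]$. Let $x\in M$ be smooth, positive and invertible, and let $X=\iota(x)$. There is a self-adjoint $k\in M$ such that the map $\KK(Z)=-\zeta kZ-\bar\zeta Zk$ satisfies
\begin{equation}\label{eqt:Key}
\iota(\dot x)=\KK(X),\qquad \tr\big[X^{\alpha-1}\iota(\dot y)\big]=\tr\big[X^{\alpha-1}\KK(\iota(y))\big]\quad\text{for all smooth }y.
\end{equation}
\end{lemma}

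\begin{thm}[Convexity in the shape of the cut]\label{thm:Joint}
Let $P_1,\dots,P_n$ be strongly commuting null translations, let $\alpha>1$, and let $\psi$ be a normal state with $D_{\alpha,\alpha}(\psi\|\omega)<\infty$. Then $S_{\alpha,\alpha}$ is jointly convex on $\RR^n_+$.
\end{thm}

\begin{thm}[The $\alpha$--$z$ null energy condition]\label{thm:Class}
For $(\alpha,z)\in\mathcal R$ the following are equivalent.
\begin{itemize}
\item[(a)] $S_{\alpha,z}$ is convex on $[0,\infty)$ for every $(M,\omega)$, every null translation, and every normal state with $S_{\alpha,z}(0)<\infty$.
\item[(b)] The same holds on $\RR^n_+$ for every family of $n$ strongly commuting null translations.
\item[(c)] Either $z=\alpha>1$, or $(\alpha,z)=(2,1)$.
\end{itemize}
If (c) fails, then every $(M,\omega,P)$ with $P\neq0$ yields a counterexample to (a). For $\alpha<1$ it lives on $M$. For $\alpha>1$ it lives on $M_2(\mathbb C)\otimes M$ with null translation $1\otimes P$, and any faithful non-tracial state may serve as the vacuum of the first factor.
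\end{thm}

The case $n=1$ of Theorem \ref{thm:Joint} is the R\'enyi QNEC of \cite{KRinteger,FaulknerRenyi}, and we claim no novelty for it. The new content concerns directions $v\in\RR^n$ with entries of both signs. Along these the algebras are not nested, and $\sum v_jP_j$ need not be positive. In Theorem \ref{thm:Class}, failure on the line $z=\alpha<1$ was found in free theories in \cite{MRS}. The factor $M_2(\mathbb C)$ is a spectator, like the auxiliary system in \cite{MRS}, which represents the null generators that the deformation leaves fixed.

\subsection{Operator Interpolation}
Hirschman's density at the middle of a strip of width one is
\[\beta(t)=\frac1{\cosh\pi t}.\]
In \cite{Huang}, such densities average an upper bound for a holomorphic family. We need an identity, and we need a kernel that decays twice as fast. Both are obtained by using only the difference of the two boundary values.

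\begin{lemma}\label{lem:Interp}
Let $G$ be bounded and continuous on $|\re\lambda|\leq\frac12$ and holomorphic inside. For $s\in\RR$,
\[G(is)-G(0)=\frac i2\int_{\RR}\beta_s(t)\big[G(\tfrac12+it)-G(-\tfrac12+it)\big]\,dt,\]
where
\[\beta_s(t)=\sinh(\pi s)\,\beta(t)\beta(t-s)=e^{-\pi(t-s)}\beta(t-s)-e^{-\pi t}\beta(t).\]
\end{lemma}

\begin{proof}
Integrate $\pi G(\lambda)[\cot\pi(\lambda-is)-\cot\pi\lambda]$ around the strip. The residues give the left side. The bracket has period one and is $O(e^{-2\pi|\im\lambda|})$ at infinity. At $\lambda=\pm\frac12+it$ it equals $i[\tanh\pi t-\tanh\pi(t-s)]=i\beta_s(t)$.
\end{proof}

\subsection{Proof of Main Results}

\begin{proof}[\rm\textbf{Proof of Lemma \ref{lem:Key}}]
Let $\rho=X^\alpha$ and $A=\Delta_\rho^\theta$. The polar decomposition of $x^{1/2}h^{\theta/2}$ gives $X^{1/2}=gh^{\theta/2}$, where $g\in M$ is invertible and $g^*g=x$. By \eqref{eqt:modular}, the closed operators $A^{1/2}$ and $g\Delta^{\theta/2}$ agree on their common core $M\Omega$. Taking adjoints and inverses, we obtain
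\begin{equation}\label{eqt:Ahalf}
A^{1/2}=\Delta^{\theta/2}g^*,\qquad A^{-1/2}=\Delta^{-\theta/2}g^{-1}.
\end{equation}

\emph{Step 1: the holomorphic family.} Let $R(w)=(1+wP)^{-1}$. It is uniformly bounded on the sector $|\arg w|\leq\pi\theta$, because $\theta<1$. For $w>0$, $\sigma=\pm\frac\theta2$, $\xi\in\mathrm{dom}\,\Delta^\sigma$ and $\eta\in\mathrm{dom}\,\Delta^{-\sigma}$, we have
\begin{equation}\label{eqt:Rcov}
\big\langle\Delta^\sigma\xi,\,R(we^{-2\pi i\sigma})\Delta^{-\sigma}\eta\big\rangle=\langle\xi,R(w)\eta\rangle .
\end{equation}
Indeed, $\langle\Delta^{\bar\lambda}\xi,R(we^{-2\pi i\lambda})\Delta^{-\lambda}\eta\rangle$ is holomorphic between $\re\lambda=0$ and $\re\lambda=\sigma$, continuous up to these lines, and constant on the first by Proposition \ref{prop:null}(i).

Now let $\xi,\eta$ have compact spectral support for $\log A$, fix $w>0$, and define
\[G(\lambda)=\big\langle A^{\bar\lambda}\xi,\ R(we^{-2\pi i\theta\lambda})A^{-\lambda}\eta\big\rangle,\qquad|\re\lambda|\leq\tfrac12.\]
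This function satisfies the hypotheses of Lemma \ref{lem:Interp}. Write $R_t=R(we^{2\pi\theta t})$. By \eqref{eqt:Ahalf} and \eqref{eqt:Rcov},
\begin{align*}
G(\tfrac12+it)&=\langle\xi,A^{it}\,gR_tg^{-1}A^{-it}\eta\rangle,\\
G(-\tfrac12+it)&=\langle\xi,A^{it}(g^*)^{-1}R_t\,g^*A^{-it}\eta\rangle .
\end{align*}
The difference involves only the commutator of $P$ with the first power of $x$:
\[gR_tg^{-1}-(g^*)^{-1}R_tg^*=(g^*)^{-1}(xR_t-R_tx)g^{-1}=-iwe^{2\pi\theta t}(g^*)^{-1}R_t\,\dot x\,R_t\,g^{-1}.\]

\emph{Step 2: averaging.} Fix $s\in\RR$ and let $P'=e^{2\pi\theta s}A^{is}PA^{-is}$. Then $G(is)=\langle\xi,(1+wP')^{-1}\eta\rangle$. Lemma \ref{lem:Interp}, divided by $w$, gives the identity of bounded operators
\begin{equation}\label{eqt:average}
\frac P{1+wP}-\frac{P'}{1+wP'}=\frac12\int_{\RR}\beta_s(t)e^{2\pi\theta t}\,A^{it}(g^*)^{-1}R_t\,\dot x\,R_t\,g^{-1}A^{-it}\,dt .
\end{equation}
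Since $\beta_s(t)=O(e^{-2\pi|t|})$ and $\theta<1$, the right side is bounded uniformly in $w$. Hence $P$ and $P'$ have the same domain. Define
\[k=-\frac12\int_{\RR}e^{(2\theta-1)\pi t}\beta(t)\,A^{it}(g^*)^{-1}\dot x\,g^{-1}A^{-it}\,dt .\]
The integral converges because $0<\theta<1$, and $k$ is a self-adjoint element of $M$. Let $w\to0$ in \eqref{eqt:average}. Since $R_t\to1$ strongly, the second expression for $\beta_s$ gives
\[P-P'=k-e^{2\pi\theta s}A^{is}kA^{-is}.\]

Apply this to $A^{is}\Omega$, which $P'$ annihilates. With $\lambda=i\theta s$, we get
\[P\Delta_\rho^\lambda\Omega=k\Delta_\rho^\lambda\Omega-e^{-2\pi i\lambda}\Delta_\rho^\lambda k\Omega .\]
The vectors $\Delta_\rho^\lambda\Omega$ and $\Delta_\rho^\lambda k\Omega$ extend holomorphically to $0\leq\re\lambda\leq\frac12$. Testing against $\mathrm{dom}\,P$ and using self-adjointness, we extend the identity to this strip. Take $\lambda\in[0,\frac12]$ and apply $J$. The vector $\eta_\lambda=h^{1/2-\lambda}\rho^\lambda$ then lies in $\mathrm{dom}\,P$, and
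\begin{equation}\label{eqt:Peta}
P\eta_\lambda=\eta_\lambda k-e^{2\pi i\lambda}h^{\frac12-\lambda}k\rho^\lambda .
\end{equation}

\emph{Step 3: the two identities.} For smooth $y$, put $Z=h^{1/2-\lambda}yh^{1/2-\lambda}$ and $\dot Z=h^{1/2-\lambda}\dot yh^{1/2-\lambda}$. Insert \eqref{eqt:Peta} into
\[\langle\eta_\lambda,\dot y\eta_\lambda\rangle=i\langle P\eta_\lambda,y\eta_\lambda\rangle-i\langle\eta_\lambda,yP\eta_\lambda\rangle .\]
The two terms containing $\eta_\lambda k$ cancel by cyclicity, which leaves
\begin{equation}\label{eqt:chain}
\tr\big[\rho^{2\lambda}\dot Z\big]=-ie^{-2\pi i\lambda}\tr\big[\rho^{2\lambda}kZ\big]+ie^{2\pi i\lambda}\tr\big[\rho^{2\lambda}Zk\big].
\end{equation}
For $2\lambda=1-\theta$, this is the second identity in \eqref{eqt:Key}. For $2\lambda=\theta$, the right side of \eqref{eqt:chain} is $\tr[\KK(X)Z]$. The left side is $\tr[h^{1/2}xh^{1/2}\dot y]$, which equals $\tr[\iota(\dot x)Z]$ by differentiating Proposition \ref{prop:null}(iii). Smooth elements are $\sigma$-weakly dense and $h$ is faithful, so $\iota(\dot x)=\KK(X)$.
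\end{proof}

The positivity of $P$ was essential above. The conclusion \eqref{eqt:Key}, however, is linear in the pair $(P,k)$. This allows us to form combinations with arbitrary signs.

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:Joint}}]
By \cite[Theorem 5.1]{HJX}, the map $\iota(y)\mapsto\iota(\gamma_a(y))$ extends to a positive contraction $T_a$ of $L^\alpha(M)$ for $a\in\RR^n_+$. Write $h_\psi=h^{(1-\theta)/2}X_0h^{(1-\theta)/2}$ with $X_0\in L^\alpha(M)_+$. By Proposition \ref{prop:null}(iii) and continuity, $\psi\circ\gamma_a$ corresponds in the same way to $T_aX_0$. Hence
\[S_{\alpha,\alpha}(a)=\frac\alpha{\alpha-1}\log\|T_aX_0\|_\alpha ,\]
as in \cite{KRinteger}. The cone $\iota(M_+)$ is dense in $L^\alpha(M)_+$. The elements $\iota(x_0)$, with $x_0$ smooth, positive and invertible, form a convex subcone that is weakly dense, and therefore norm dense. Convexity passes to pointwise limits, so we may assume that $X_0=\iota(x_0)$ is of this form.

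Fix $a\in(0,\infty)^n$ and $v\in\RR^n$. Put $x=\gamma_a(x_0)$ and $X=\iota(x)$, and for small real $s$ let $X_s=\iota(\gamma_{a+sv}(x_0))$. We normalize $\|X\|_\alpha=1$, and write $\rho=X^\alpha$ and $Y=\rho^{1-\theta}$. Lemma \ref{lem:Key}, applied to each $P_j$, gives elements $k_j$. Let $k=\sum v_jk_j$, with associated map $\KK$, and let $\partial_v=\sum v_j\partial_j$. Summing \eqref{eqt:Key} over $j$, with $y=\partial_vx$, gives
\[\iota(\partial_vx)=\KK(X),\qquad \tr\big[Y\iota(\partial_v^2x)\big]=\tr\big[Y\KK^2(X)\big].\]
By Taylor's formula, it follows that
\[X_s=e^{-s\zeta k}Xe^{-s\bar\zeta k}+s^2Z+o(s^2)\quad\text{in }L^\alpha(M),\qquad\text{where }\tr[YZ]=0.\]

Let $c=\re\zeta$ and $u_s=e^{-is(\im\zeta)k}$. The element $u_sYu_s^*$ has norm one in the dual of $L^\alpha(M)$, and it tends to $Y$. H\"older's inequality therefore gives
\begin{align*}
\|X_s\|_\alpha&\geq\tr[u_sYu_s^*X_s]=\tr\big[Ye^{-sck}Xe^{-sck}\big]+o(s^2)\\
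&=1-2sc\tr[\rho k]+s^2c^2\Big(\tr[\rho k^2]+\big\|\rho^{\theta/2}k\rho^{(1-\theta)/2}\big\|_2^2\Big)+o(s^2).
\end{align*}
By Cauchy--Schwarz against the unit vector $\rho^{1/2}$, each term in the parenthesis is at least $(\tr[\rho k])^2$. Thus $\log\|X_s\|_\alpha\geq-2sc\tr[\rho k]+o(s^2)$, and
\[\liminf_{s\to0}\frac{\log\|X_s\|_\alpha+\log\|X_{-s}\|_\alpha-2\log\|X\|_\alpha}{s^2}\geq0 .\]
A continuous function with this property at every point of an interval is convex. So $S_{\alpha,\alpha}$ is convex on $(0,\infty)^n$, and by continuity on $\RR^n_+$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:Class} (Part I)}]
Clearly (b) implies (a). For $z=\alpha>1$, (b) is Theorem \ref{thm:Joint}. Let $(\alpha,z)=(2,1)$. By polar decomposition, $Q_{2,1}(\psi\|\omega)$ is finite exactly when $h_\psi=\eta h^{1/2}$ for some $\eta\in\HH$, and then it equals $\|\eta\|^2$. This says that $\psi(y)=\langle\Omega,y\eta\rangle$. Hence $\psi(\gamma_a(y))=\langle\Omega,yU(-a)\eta\rangle$, and $S_{2,1}$ is constant. So (c) implies (b).

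Next let $\alpha<1$ and $P\neq0$. Choose a self-adjoint $x\in M^\circ$ with $0<\|x\|<1$. The state with density $h^{1/2}(1+x)h^{1/2}$ extends to a vector state $\varphi$ on $B(\HH)$. For all real $a$, define
\[\psi_a=\tfrac12\big(\varphi\circ\gamma_a|_M+\omega\big),\qquad f(a)=D_{\alpha,z}(\psi_a\|\omega).\]
If (a) held, then applying it to each $\psi_{a_0}$ would show that $f$ is convex on $\RR$. The pair $(\psi_a,\omega)$ can be prepared from the distributions $(\frac12,\frac12)$ and $(0,1)$, so $0\leq f\leq\frac\alpha{1-\alpha}\log2$. Then $f$ would be constant.

However, $\psi_0\neq\omega$, so data processing with a two-outcome measurement gives $f(0)>0$. On the other hand, Proposition \ref{prop:null} and H\"older's inequality give
\[2\|\psi_a-\omega\|=\|h^{1/2}\gamma_a(x)h^{1/2}\|_1\leq\|e^{-aP}\Delta^{1/4}x\Omega\|\longrightarrow0\qquad(a\to+\infty).\]
So $f(a)\to0$ by Proposition \ref{prop:az}(ii), which is a contradiction.
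\end{proof}

For $\alpha>1$ we perturb the spectator and the moving system together. Let $N=M_2(\mathbb C)\otimes M$ and $H=1\otimes h$. As vacuum we take the state $\omega_d$ with density $dH$, where $d=\mathrm{diag}(d_1,d_2)$ is a positive definite density matrix with $d_1\neq d_2$. For self-adjoint $x\in N$ with $\|x\|<1$, let $\psi_x$ be the functional with density $H^{1/2}(1+x)H^{1/2}$, and put
\[F(x)=Q_{\alpha,z}(\psi_x\|\omega_d).\]
Write $t_j=d_j^{1-\alpha}$ and $\delta=\log(t_1/t_2)\neq0$. With $\mu=\nu+\delta$, define
\begin{equation}\label{eqt:m}
m(\nu)=\frac{\sinh^2\frac{p\nu}2}{\sinh^2\frac\nu2}\,\sinh\frac\mu2\,\Big(\coth\frac{r\mu}2-\coth\frac{p\nu}2\Big)+p\,\frac{\sinh\frac\delta2}{\sinh\frac\nu2}.
\end{equation}
The singularities at $\nu=0$ and $\nu=-\delta$ are removable. For large $|\re\nu|$ we have $m(\nu)=O(e^{(|q|-1/2)|\re\nu|})$, and $|q|\leq1$ in $\mathcal R$. The quadratic form
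\[\EE(\xi)=\int_\RR m(\nu)\,d\mathsf p_\xi(\nu),\qquad \mathsf p_\xi=\text{spectral measure of }\log\Delta\text{ in the vector }\Delta^{1/4}\xi,\]
is therefore continuous for the graph norm of $\Delta^{1/2}$.

\begin{lemma}\label{lem:Hessian}
Let $(\alpha,z)\in\mathcal R$ with $\alpha>1$. For $y\in M^\circ$ and $x=\left(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\right)$,
\[\lim_{\eps\searrow0}\frac{F(\eps x)-F(0)}{\eps^2}=z\sqrt{t_1t_2}\;\EE(y\Omega).\]
\end{lemma}

We prove this in the appendix.

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:Class} (Part II)}]
Let $\alpha>1$ and $P\neq0$, and assume that (c) fails. Suppose that (a) holds for $(N,\omega_d,1\otimes P)$.

Take $x$ as in Lemma \ref{lem:Hessian}. We have $\psi_{\eps x}\circ\gamma_a=\psi_{\eps\gamma_a(x)}$ by Proposition \ref{prop:null}(iii), and this functional has total mass $2$. So $a\mapsto F(\eps\gamma_a(x))$ is log-convex, and hence convex. By Lemma \ref{lem:Hessian}, the function $a\mapsto\EE(U(a)\xi)$ is convex on $[0,\infty)$ for $\xi\in M^\circ\Omega$. The operators $U(a)$, $a\geq0$, are isometries for the graph norm of $\Delta^{1/2}$. By Proposition \ref{prop:null}(iv), convexity therefore extends to all $\xi\in\HH^\circ\cap\mathrm{dom}\,\Delta^{1/2}$.

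Work in one copy of $L^2(\RR,d\nu)$. For $L>0$ and $\nu_0\in\RR$, let $\phi(\nu)=e^{-L(\nu-\nu_0)^2/2}$. Choose $\xi$ so that $\eta=\Delta^{1/4}\xi$ is the function $\phi(\nu+2\pi i)$. Then $P\eta=\phi$ and $(P^2\eta)(\nu)=\phi(\nu-2\pi i)$. Both $\xi$ and $\Delta^{1/2}\xi$ are Gaussians and lie in $\mathrm{dom}\,P^2$. So $U(a)\xi$ is twice continuously differentiable in the graph norm, and $\Delta^{1/4}U(a)\xi=e^{-aP}\eta$. Nonnegativity of the second derivative at $a=0$ reads
\begin{equation}\label{eqt:test}
\int_\RR m(\nu)e^{-L(\nu-\nu_0)^2}d\nu+\re I\geq0,\qquad\text{where}\quad I=\int_\RR m(\nu)e^{-L(\nu-2\pi i-\nu_0)^2}d\nu .
\end{equation}
We let $L\to\infty$ with $\nu_0$ bounded, so that the first integral stays bounded. In each of two cases we move the contour in $I$ upwards and find that $\re I\to-\infty$.

\emph{Case 1: $z<1$.} Here $z\geq\alpha/2>\frac12$. The only pole of \eqref{eqt:m} in $0\leq\im\nu<2\pi$ is the simple pole of $\coth\frac{r\mu}2$ at $\nu_*=-\delta+2\pi iz$. Its residue $c$ is nonzero, because $\re\nu_*\neq0$ and $\sin\pi z\neq0$. Put $b=2\pi(1-z)$ and $\nu_0=-\delta+t/L$, with $t$ fixed. Moving the contour to $\im\nu=2\pi-b/2$ gives
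\[I=2\pi ic\,e^{Lb^2-2ibt-t^2/L}+O\big(e^{Lb^2/4}\big).\]
Choose $t$ so that $ice^{-2ibt}<0$. Then $\re I\to-\infty$.

\emph{Case 2: $z\geq1$.} In $\mathcal R$ we have $1\leq p\leq2$. The value $p=1$ is the sandwiched line, and $p=2$ with $z\geq1$ forces $(\alpha,z)=(2,1)$. Hence $1<p<2$. The only pole of \eqref{eqt:m} in $0\leq\im\nu\leq2\pi$ is now $2\pi i$, where $m(\nu)\sim c\,(\nu-2\pi i)^{-2}$ with
\[c=4\sin^2(\pi p)\,\sinh\frac\delta2\,\Big(\coth\Big(\frac{r\delta}2+i\pi r\Big)-\coth(i\pi p)\Big).\]
Since $\coth(i\pi p)$ is purely imaginary,
\[\re c=\frac{4\sin^2(\pi p)\,\sinh\frac\delta2\,\sinh r\delta}{\cosh r\delta-\cos2\pi r}>0 .\]
Take $\nu_0=0$, move the contour to $\im\nu=2\pi-L^{-1/2}$, and substitute $\nu=2\pi i+L^{-1/2}u$. Dominated convergence and an integration by parts give
\[L^{-1/2}I\longrightarrow c\int_{\RR-i}u^{-2}e^{-u^2}du=-2\sqrt\pi\,c .\]
Again $\re I\to-\infty$.

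Both cases contradict \eqref{eqt:test}. Together with Part I, this shows that (a) implies (c).
\end{proof}

\subsection{Some Corollaries}
Setting $z=1$ in Theorem \ref{thm:Class} gives the following.

\begin{corollary}
The null energy condition fails for the Petz divergence of every order $\alpha\in(0,1)\cup(1,2)$.
\end{corollary}

The mixed derivatives of $S_{\alpha,\alpha}$ have no fixed sign \cite{KRoff}, but they are controlled by the diagonal ones. The next statement is immediate from Theorem \ref{thm:Joint}.

\begin{corollary}
In the setting of Theorem \ref{thm:Joint}, write $S=S_{\alpha,\alpha}$. At every interior point where $S$ is twice differentiable,
\[(\partial_j\partial_lS)^2\leq(\partial_j^2S)(\partial_l^2S).\]
In particular, saturation of the R\'enyi QNEC in one direction forces all mixed derivatives involving that direction to vanish.
\end{corollary}

For the geometric meaning, let $C_1,C_2$ be two cuts of a null plane and let $C_0=\min(C_1,C_2)$. Suppose that the deformations with profiles $C_1-C_0$ and $C_2-C_0$ are implemented by strongly commuting null translations, as in the description of \cite{CTT}. If the divergence is finite at $C_0$, Theorem \ref{thm:Joint} gives
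\begin{equation}\label{eqt:cross}
S\Big(\frac{C_1+C_2}2\Big)\leq\frac{S(C_1)+S(C_2)}2 .
\end{equation}

\subsection{Revisiting previous proofs}
The proofs of the QNEC in \cite{CF,HL} express $-S'(a)$ as an infimum of the null energy over operations in the commutant of $M_a$. As the commutant grows, the infimum decreases. This argument needs nested algebras, so it does not reach \eqref{eqt:cross}. Strong subadditivity does not fill the gap. The function $(1-a_1)_+(1-a_2)_+$ is decreasing, supermodular and convex in all directions of $\RR^2_+$, yet it violates \eqref{eqt:cross} at $(1,0)$ and $(0,1)$.

Kibe and Roy \cite{KRinteger} treat $\tr X^\alpha$ for integer $\alpha$ as a cyclic product, and use a Ward identity followed by Cauchy--Schwarz. Lemma \ref{lem:Key} plays the role of their identity, with interpolation in place of the product. Averages of modular flow against $1/\cosh\pi t$ also occur in \cite{HL}. We have not compared our argument in detail with that of \cite{FaulknerRenyi}, and for $n=1$ the two may overlap.

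The idea of testing convexity on small perturbations entangled with an auxiliary system is taken from \cite{MRS}. The kernel \eqref{eqt:m} explains the exceptional cases. For $p=1$ it reduces to $\sinh\frac{(1-r)\mu}2/\sinh\frac{r\mu}2$, whose poles satisfy $|\im\nu|\geq2\pi\alpha>2\pi$. For $(\alpha,z)=(2,1)$ it is the entire function $2\cosh\frac{\nu-\delta}2$. We make no claim outside $\mathcal R$, nor about whether the spectator can always be removed when $\alpha>1$.

\section{Other Results: the Relative Entropy}\label{sec:Other}
Letting $\alpha\searrow1$ in Theorem \ref{thm:Joint} only covers states with a finite R\'enyi divergence of some order above one. An approximation removes this restriction.

\begin{thm}
Let $P_1,\dots,P_n$ be strongly commuting null translations, and let $\psi$ be a normal state with $D(\psi\|\omega)<\infty$. Then $a\mapsto D(\psi\circ\gamma_a\|\omega)$ is jointly convex on $\RR^n_+$.
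\end{thm}

\begin{proof}
Write $D(\varphi)=D(\varphi\|\omega)$, and let $\mathcal D$ be the convex set of normal states dominated by a multiple of $\omega$. For $\varphi\in\mathcal D$, all sandwiched divergences are finite, and they converge to the relative entropy as $\alpha\searrow1$ \cite[Proposition 3.8]{Jencova}. So the theorem holds on $\mathcal D$. It suffices to find $\psi_j\in\mathcal D$ with $D(\psi_j\circ\gamma_a)\to D(\psi\circ\gamma_a)$ for every $a\in\RR^n_+$.

We use three facts from Araki's perturbation theory \cite{Araki,OP}. For self-adjoint $b\in M$, the function $\varphi(b)-D(\varphi)$ attains its maximum $c(b)$ over normal states at a state $\omega^b$. Both $c(b)$ and $\omega^b$, the latter in norm, are continuous along bounded strongly convergent sequences. Finally, $\omega^b\in\mathcal D$ when $b$ is entire for the modular group. Approximating $b$ by entire elements shows that $D$ and its restriction to $\mathcal D$ have the same convex conjugate. As $D$ is convex and lower semicontinuous, it is the lower semicontinuous hull of that restriction. Hence there are $\psi_j\in\mathcal D$ with $\psi_j\to\psi$ in norm and $D(\psi_j)\to D(\psi)$.

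To pass to subalgebras we adapt an argument used by Shirokov \cite{Shirokov} for type I algebras. Let $\mathsf m_\varphi$ be the spectral measure, in $\Omega$, of the modular operator of $\varphi$ relative to $\omega$. Then
\[D(\varphi)=\int_0^\infty D_t(\varphi)\,dt,\qquad D_t(\varphi)=\frac1{1+t}-\int\frac\lambda{\lambda+t}\,d\mathsf m_\varphi(\lambda)\geq0 .\]
Each $D_t$ is a standard $f$-divergence with $f$ operator convex, so $D_t(\varphi\circ\gamma_a)\leq D_t(\varphi)$ \cite{HiaiF}.

Each $D_t$ is also norm continuous. Indeed, $\int\lambda^sd\mathsf m_\varphi=\tr h_\varphi^sh^{1-s}$ is continuous in $\varphi$ for $0<s<1$. By the continuity theorem for Laplace transforms, $\lambda^{1/2}\mathsf m_\varphi$ depends weakly continuously on $\varphi$, and $\lambda^{1/2}/(\lambda+t)$ is bounded and continuous.

Fatou's lemma, applied to $D_t(\psi_j\circ\gamma_a)$ and to $D_t(\psi_j)-D_t(\psi_j\circ\gamma_a)$, now gives $D(\psi_j\circ\gamma_a)\to D(\psi\circ\gamma_a)$.
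\end{proof}

\appendix
\section{The Second-Order Expansion}

\begin{proof}[\rm\textbf{Proof of Lemma \ref{lem:Hessian}}]
Let $\tau=d^{1-\alpha}H$. Then $F(0)=\tr\tau$ and $H^{p/2}=(dH)^{-q/2}\tau^{r/2}$. For self-adjoint $x\in N$, put
\[|x|^2=\tr[Hx^2],\qquad \widetilde F(x)=F(x)-\tr\tau-\alpha\tr[\tau x].\]
For off-diagonal $x$, the term $\tr[\tau x]$ vanishes.

\emph{Step 1: an a priori bound.} We claim that, for $\|x\|$ small,
\begin{equation}\label{eqt:apriori}
0\leq\widetilde F(x)\leq C|x|^2\leq2C\|x\|^2 .
\end{equation}
Restriction to the diagonal matrices gives $F(x)\geq\sum_jt_j(1+\omega(x_{jj}))^\alpha$, and the lower bound follows.

For the upper bound, Proposition \ref{prop:az}(iii) gives $F(x)\leq\omega_d\big((d^{-1}+e)^\alpha\big)$, where $e=d^{-1/2}xd^{-1/2}$. Express the power as a Cauchy integral over a contour in the right half-plane. With $G=(w-d^{-1})^{-1}$,
\[(w-d^{-1}-e)^{-1}=G+GeG+Ge(w-d^{-1}-e)^{-1}eG .\]
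The first two terms contribute $\tr\tau+\alpha\tr[\tau x]$. The third contributes $O(|x|^2)$ by Cauchy--Schwarz, because $G$ is a diagonal matrix of scalars. This proves \eqref{eqt:apriori}.

The function $\widetilde F$ is convex, so \eqref{eqt:apriori} has two consequences. First, $\widetilde F$ has Lipschitz constant $O(\eps)$ on balls of radius $O(\eps)$ about $0$. Second, for $0<\lambda<1$ and small $\eps$,
\[\widetilde F(\eps x)\leq(1-\lambda)\widetilde F\Big(\frac{\eps x'}{1-\lambda}\Big)+\frac{C\eps^2}\lambda|x-x'|^2 .\]
Hence the upper and lower limits of $\eps^{-2}\widetilde F(\eps x)$ are continuous in $x$ for the norm $|\cdot|$. For $x$ as in the lemma, $|x|$ is the graph norm of $y\Omega$.

The spectrum of $\log\Delta$ on $\HH^\circ$ has no atoms. Smoothing with the modular group, we may therefore assume that $y$ has compact Arveson spectrum in $\RR\setminus\{0,-\delta\}$. For a function $f$ that is smooth near this spectrum, let $y_f\in M$ be the element with $y_f\Omega=f(\log\Delta)y\Omega$. Write $\langle f\rangle=\sqrt{t_1t_2}\int f\,d\mathsf p_{y\Omega}$. For real $f,g$,
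\begin{equation}\label{eqt:moments}
t_1\,\omega(y_fy_g^*)=\langle fg\,e^{\mu/2}\rangle,\qquad t_2\,\omega(y_f^*y_g)=\langle fg\,e^{-\mu/2}\rangle .
\end{equation}

\emph{Step 2: three unitary orbits.} Let $g_p(\nu)=\sinh\frac{p\nu}2/\sinh\frac\nu2$, and consider the data
\[(B_1,a_1,g_1)=(H,\nu,1),\qquad(B_2,a_2,g_2)=(H^p,p\nu,g_p),\qquad(B_3,a_3,g_3)=(\tau^r,r\mu,g_p).\]
Conjugation by $B_j^{1/2}$ multiplies the upper entry of an off-diagonal matrix by the function $e^{a_j/2}$. Put $f_j=-g_j/(2\sinh\frac{a_j}2)$ and
\[\kappa_j=\begin{pmatrix}0&y_{f_j}\\-y_{f_j}^*&0\end{pmatrix},\qquad K_j=\begin{pmatrix}0&y_{f_je^{-a_j/2}}\\-(y_{f_je^{a_j/2}})^*&0\end{pmatrix},\qquad W_j=e^{\eps K_j}e^{\eps K_j^*}.\]
Then $\kappa_jB_j^{1/2}=B_j^{1/2}K_j$, so that
\[e^{\eps\kappa_j}B_je^{-\eps\kappa_j}=B_j^{1/2}W_jB_j^{1/2}.\]
The upper entry of $K_j+K_j^*$ is $y_{g_j}$. Thus $W_1=1+\eps x+O(\eps^2)$ and $W_2-W_3=O(\eps^2)$ in norm.

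The second-order term of $W_j$ is $\frac12(K_j^2+2K_jK_j^*+K_j^{*2})$. By \eqref{eqt:moments},
\begin{align}
\tr[\tau(W_j-1)]&=\eps^2\big\langle f_j^2\big(e^{\mu/2}(e^{-a_j}-1)+e^{-\mu/2}(e^{a_j}-1)\big)\big\rangle+O(\eps^3)\nonumber\\
&=\eps^2\Big\langle g_j^2\Big(\cosh\frac\mu2-\sinh\frac\mu2\coth\frac{a_j}2\Big)\Big\rangle+O(\eps^3).\label{eqt:W}
\end{align}

\emph{Step 3: the expansion.} By the Lipschitz bound of Step 1,
\[\widetilde F(\eps x)=\widetilde F(W_1-1)+O(\eps^3).\]
The functional $\psi_{W_1-1}$ has density $e^{\eps\kappa_1}He^{-\eps\kappa_1}$. Since $\kappa_1=\kappa_2$, the $p$-th power of this density is $H^{p/2}W_2H^{p/2}$. Hence
\[F(W_1-1)=\tr\big(\tau^{r/2}W_2\tau^{r/2}\big)^z .\]
Conjugation by the unitary $e^{-\eps\kappa_3}$ turns this into $\tr\big(\tau^{r/2}(1+V)\tau^{r/2}\big)^z$, where
\[V=e^{-\eps K_3}(W_2-W_3)e^{-\eps K_3^*}=W_2-W_3+O(\eps^3).\]

For $z\neq1$, the last trace is the sandwiched quantity $Q_{z,z}$ of $\tau^{1/2}(1+V)\tau^{1/2}$ relative to $\tau$. We have $z>\frac12$, so Proposition \ref{prop:az}(iii) applies. Both of its bounds equal $\tr\tau+z\tr[\tau V]+O(\|V\|^2)$. For $z=1$ this expansion is trivial. Therefore
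\[\widetilde F(\eps x)=z\tr[\tau(W_2-W_3)]-\alpha\tr[\tau(W_1-1)]+O(\eps^3).\]
Insert \eqref{eqt:W}, and use $\alpha=zp$ together with $\cosh\frac\mu2-\sinh\frac\mu2\coth\frac\nu2=-\sinh\frac\delta2/\sinh\frac\nu2$. The result is $\widetilde F(\eps x)=z\eps^2\langle m\rangle+O(\eps^3)$, as claimed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Araki} H. Araki, Relative Hamiltonian for faithful normal states of a von Neumann algebra, Publ. RIMS 9 (1973) 165--209.
\bibitem{AZ} H. Araki, L. Zsid\'o, Extension of the structure theorem of Borchers and its application to half-sided modular inclusions, Rev. Math. Phys. 17 (2005) 491.
\bibitem{AD} K. Audenaert, N. Datta, $\alpha$-$z$-R\'enyi relative entropies, J. Math. Phys. 56 (2015) 022202.
\bibitem{Borchers} H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, Commun. Math. Phys. 143 (1992) 315--332.
\bibitem{BFLW} R. Bousso, Z. Fisher, S. Leichenauer, A. Wall, Quantum focusing conjecture, Phys. Rev. D 93 (2016) 064044.
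\bibitem{CTT} H. Casini, E. Test\'e, G. Torroba, Modular Hamiltonians on the null plane and the Markov property of the vacuum state, J. Phys. A 50 (2017) 364001.
\bibitem{CF} F. Ceyhan, T. Faulkner, Recovering the QNEC from the ANEC, Commun. Math. Phys. 377 (2020) 999--1045.
\bibitem{FaulknerRenyi} T. Faulkner, Proof of the R\'enyi QNEC, arXiv:2611.11760.
\bibitem{FaulknerWeight} T. Faulkner, Proof of the QNEC, without assumptions and under a weight, arXiv:2611.11920.
\bibitem{HJX} U. Haagerup, M. Junge, Q. Xu, A reduction method for noncommutative $L_p$-spaces and applications, Trans. Amer. Math. Soc. 362 (2010) 2125--2165.
\bibitem{HiaiLectures} F. Hiai, Lectures on Selected Topics in von Neumann Algebras, EMS Press, 2021.
\bibitem{HiaiF} F. Hiai, Quantum $f$-Divergences in von Neumann Algebras, Springer, 2021.
\bibitem{HJ} F. Hiai, A. Jen\v{c}ov\'a, $\alpha$-$z$-R\'enyi divergences in von Neumann algebras: data processing inequality, reversibility, and monotonicity properties in $\alpha,z$, Commun. Math. Phys. 405 (2024).
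\bibitem{Hirschman} I. I. Hirschman, A convexity theorem for certain groups of transformations, J. Analyse Math. 2 (1952) 209--218.
\bibitem{HL} S. Hollands, R. Longo, A new proof of the QNEC, arXiv:2503.04651.
\bibitem{Huang} D. Huang, Generalizing Lieb's concavity theorem via operator interpolation, Adv. Math. 369 (2020) 107208.
\bibitem{Jencova} A. Jen\v{c}ov\'a, R\'enyi relative entropies and noncommutative $L_p$-spaces, Ann. Henri Poincar\'e 19 (2018) 2513--2542.
\bibitem{Kato} S. Kato, On $\alpha$-$z$-R\'enyi divergence in the von Neumann algebra setting, J. Math. Phys. 65 (2024) 042202.
\bibitem{KRinteger} T. Kibe, P. Roy, A general proof of integer R\'enyi QNEC, arXiv:2605.15272.
\bibitem{KRoff} T. Kibe, P. Roy, No off-diagonal quantum focusing for R\'enyi divergences, arXiv:2607.07799.
\bibitem{KRaz} T. Kibe, P. Roy, Quasi-local form for $\alpha$--$z$ R\'enyi QNEC from fixed-ray escorts, arXiv:2609.04016.
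\bibitem{Lashkari} N. Lashkari, Constraining quantum fields using modular theory, JHEP 01 (2019) 059.
\bibitem{Matsumoto} K. Matsumoto, A new quantum version of $f$-divergence, arXiv:1311.4722.
\bibitem{MRS} M. Moosa, P. Rath, V. P. Su, A R\'enyi quantum null energy condition: proof for free field theories, JHEP 01 (2021) 064.
\bibitem{OP} M. Ohya, D. Petz, Quantum Entropy and Its Use, Springer, 1993.
\bibitem{Shirokov} M. E. Shirokov, Lower semicontinuity of relative entropy disturbance and its consequences, Sb. Math. 215 (2024).
\bibitem{Stein} E. M. Stein, Interpolation of linear operators, Trans. Amer. Math. Soc. 83 (1956) 482--492.
\bibitem{SBT} D. Sutter, M. Berta, M. Tomamichel, Multivariate trace inequalities, Commun. Math. Phys. 352 (2017) 37--58.
\bibitem{Wiesbrock} H.-W. Wiesbrock, Half-sided modular inclusions of von-Neumann-algebras, Commun. Math. Phys. 157 (1993) 83--92.
\bibitem{Zhang} H. Zhang, From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture, Adv. Math. 365 (2020) 107053.
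\end{thebibliography}

\end{document}
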